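\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\bar{\mathfrak{p}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Cp}{\mathcal{C}_{\fp,\ft,n+2}}
\newcommand{\Cl}{\mathcal{C}^{\theta,\ell}_{\fp,\ft,n+2}}
\newcommand{\Ck}{\mathcal{C}_{\fk,n}}
\newcommand{\At}{\mathcal{A}_{\ft,n+2}}
\newcommand{\Ak}{\mathcal{A}_{\fk,n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Admissible $(\mathfrak{g},\mathrm{sl}(2))$-modules]{A Short Proof of the Equivalence Theorem for Admissible $\big(\mathfrak{g},\mathrm{sl}(2)\big)$-Modules}
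\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fk$ be an $\mathrm{sl}(2)$-subalgebra of a complex semisimple Lie algebra $\g$. Penkov, Serganova and Zuckerman proved that the first derived Zuckerman functor is an equivalence from a truncated thick parabolic category $\mathcal O$ to the category of finite-length admissible $(\g,\fk)$-modules with large minimal $\fk$-type, and they identified its inverse. We give a short elementary proof of both statements. The main step is to replace each $\fk$-type by the Verma module covering it, and to observe that the action of $\g$ lifts for reasons of weight. The argument slightly lowers the bound on the minimal $\fk$-type, and extends the equivalence to modules with no finiteness conditions.

\medskip
\noindent Mathematics Subject Classification 2020: Primary 17B10, 17B55
\end{abstract}

\maketitle

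\section{Introduction}

Let $\g$ be a finite-dimensional complex semisimple Lie algebra, and let $\fk$ be a subalgebra reductive in $\g$. The theory of generalized Harish-Chandra modules deals with $\g$-modules which decompose over $\fk$ into simple finite-dimensional modules, each occurring finitely many times. Such modules are called \emph{admissible}. Penkov and Zuckerman classified the simple ones whose minimal $\fk$-type is generic \cite{PZ1}.

More is known when $\fk\simeq\mathrm{sl}(2)$. In \cite{PZ2} genericity is replaced by the condition that the highest weight of the minimal $\fk$-type be at least an explicit number $\Lambda$. It is also conjectured there that, in this range, the Zuckerman functor $\Gamma^1$ is an equivalence between a category of lowest weight type and a category of admissible $(\g,\fk)$-modules. Penkov, Serganova and Zuckerman \cite{PSZ} proved the conjecture, and showed that the inverse of $\Gamma^1$ is a certain left derived functor $\B_1$. Their proof, the only one known to us, starts from the bijection on simple objects obtained in \cite{PZ2} and from the duality theorem of \cite{EW}. It then uses injective objects with co-Verma filtrations and a spectral sequence for $\fn$-homology to establish that $\B_1$ is adjoint to $\Gamma^1$, preserves simplicity, and is exact.

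Our aim is to prove the same theorem without any of these tools. Given a $(\g,\fk)$-module $X$, cover each $\fk$-type of $X$ by a Verma module for $\fk$. This yields a surjection of $\fk$-modules $C\to X$. If the $\fk$-types of $X$ are large, then the generators of $C$ have very negative weights, while the kernel $M$ has very positive weights. The gap forces the action map $\fk^\perp\otimes X\to X$ to lift to $C$. It also forces the lift to satisfy the commutation relations of $\g$, since the error is a $\fk$-homomorphism $\bigwedge^2\fk^\perp\otimes C\to M$. So $M$ is a $\g$-module, and $X\mapsto M$ turns out to be the inverse of $\Gamma^1$. The same gap identifies $M$ with $\B_1X$.

Several ingredients are old. Realizing $(\g,\fk)$-modules as quotients of $\g$-modules built from Verma modules for $\fk$ goes back to Enright and Varadarajan \cite{EV}. Regarding a $\g$-action as a $\fk$-homomorphism, in order to carry it from one $\fk$-module to another, is a device familiar from \cite{E} and \cite{EW}. The passage from $M$ to $C$ is Enright's completion \cite{E}, in the localized form due to Deodhar \cite{De}. The isomorphism $C/M\simeq\Gamma^1M$ appears in Section 7 of \cite{PSZ}, where the top weight of an exterior square also accounts for the bound $\Lambda$; we reprove this isomorphism by a shorter argument. What we add is the direct passage from $X$ to $C$, together with the lifting property of $C$ from which the theorem follows. No result of \cite{PSZ} or \cite{PZ2} is used in the proof.

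Sections \ref{sec:conv} and \ref{sec:main} fix the notation and state the theorem. Section \ref{sec:prelim} contains the lifting lemma, and in Section \ref{sec:lift} we use it to construct $C$ from $X$. We prove that $\Gamma^1$ is an equivalence in Section \ref{sec:equiv}, and that $\B_1$ is its inverse in Section \ref{sec:end}. Section \ref{sec:ex} discusses the bound.

\section{Notations and Conventions}\label{sec:conv}

We work over $\CC$. Fix a finite-dimensional semisimple Lie algebra $\g$ and a subalgebra $\fk\simeq\mathrm{sl}(2)$ with standard basis $e,h,f$. Put $\ft=\CC h$, and write $\g=\fk\oplus\fk^\perp$ using the Killing form. A \emph{$(\g,\ft)$-module}, or a \emph{$(\fk,\ft)$-module}, is a module $N$ on which $h$ is diagonalizable. Its \emph{weights} are the eigenvalues of $h$, and $N_j$ is the eigenspace of weight $j$. We set $\fp=\bigoplus_{j\le0}\g_j$ and $\fn=\bigoplus_{j>0}\g_j$, and choose a Cartan subalgebra $\fh$ of $\g$ containing $h$.

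The \emph{$\fk$-type} $V_\fk(\mu)$ is the simple $\fk$-module of dimension $\mu+1$. A \emph{$(\g,\fk)$-module} is a $\g$-module which is a direct sum of $\fk$-types. We write $M_\fk(\nu)$ for the Verma module with lowest weight $\nu$, generated by a vector $v$ subject to $fv=0$ and $hv=\nu v$. For $\mu\in\ZZ_{\ge0}$ there is an exact sequence
\begin{equation}\label{eq:bgg}
0\to M_\fk(\mu+2)\to M_\fk(-\mu)\to V_\fk(\mu)\to0 .
\end{equation}

We use the following standard facts about lowest weight modules; see \cite[Chapters 1 and 9]{H}.
\begin{enumerate}[(O1)]
\item A finitely generated $\fp$-locally finite $(\g,\ft)$-module has finite length and finite-dimensional weight spaces. (It is a quotient of $U(\g)\otimes_{U(\fp)}E$ for a finite-dimensional $E$, and the latter has a finite filtration by generalized Verma modules.)
\item A simple $\fp$-locally finite $(\g,\ft)$-module is a lowest weight module. In particular it is semisimple over $\fh$, and only finitely many such modules have a given central character.
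\end{enumerate}

\section{Statement of Main Result}\label{sec:main}

Let $n\in\ZZ_{\ge0}$. Denote by $\At$ the category of all $(\g,\ft)$-modules whose weights are integers $\ge n+2$, and by $\Ak$ the category of all $(\g,\fk)$-modules whose $\fk$-types $V_\fk(\mu)$ satisfy $\mu\ge n$. The categories of \cite{PSZ} are the following full subcategories:
\begin{itemize}
\item $\Cp\subset\At$ consists of the $\fp$-locally finite modules of finite length;
\item $\Ck\subset\Ak$ consists of the admissible modules of finite length.
\end{itemize}

Let $\lambda_1\ge\lambda_2$ be the two largest weights of $\g/\fk$, and put $\Lambda=\frac12(\lambda_1+\lambda_2)$. Weights are counted with multiplicity, as in \cite[Section 3]{PZ3}. If $\g=\fk$ we put $\lambda_1=\lambda_2=0$.

For a $(\g,\ft)$-module $N$, let $\Gamma N$ be the submodule of $\fk$-finite vectors. The \emph{Zuckerman functors} $\Gamma^i$ are the right derived functors of $\Gamma$ on the category of $(\g,\ft)$-modules.

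Next we recall the functor $\B_1$. For a central character $\theta$ of $U(\g)$, let $N^\theta$ be the generalized $\theta$-eigenspace of a module $N$. For $\ell\ge1$, let $\Cl$ consist of those $N\in\Cp$ with $N=N^\theta$ on which $\fh$ acts with Jordan blocks of size at most $\ell$. If $Y$ is a finitely generated $(\g,\ft)$-module, set
\[
\B^{\theta,\ell}Y=Y\Big/\bigcap_\varphi\ker\varphi,\qquad
\B^\theta Y=\varprojlim_\ell\,\B^{\theta,\ell}Y,
\]
where $\varphi$ runs over all homomorphisms from $Y$ to objects of $\Cl$. (In \cite{PSZ} the target of $\varphi$ is an injective cogenerator of $\Cl$, which gives the same intersection.) Finitely generated $(\g,\ft)$-modules form an abelian category with enough projectives, and $\B^\theta$ is a functor from this category to $\g$-modules. Let $\B^\theta_1$ be its first left derived functor, and put $\B_1=\bigoplus_\theta\B_1^\theta$.

The following theorem is proved in \cite{PSZ} for $n\ge\Lambda$.

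\begin{theo}\label{main}
If $n\ge\Lambda-\frac12$, then
\[
\Gamma^1:\Cp\to\Ck\qquad\text{and}\qquad\B_1:\Ck\to\Cp
\]
are well-defined, mutually inverse equivalences of categories.
\end{theo}

We deduce it from a statement with no finiteness conditions.

\begin{theo}\label{big}
If $n\ge\Lambda-\frac12$, then $\Gamma^1:\At\to\Ak$ is a well-defined equivalence of categories.
\end{theo}

The largest weight of $\bigwedge^2\fk^\perp$ is $\lambda_1+\lambda_2$. Moreover $\lambda_2\ge0$, because for $\g\ne\fk$ we have $\dim\fk^\perp\ge3$ and the weights of $\fk^\perp$ are symmetric about $0$. Therefore $n\ge\Lambda-\frac12$ implies that
\begin{equation}\label{eq:bound}
\text{all weights of $\fk^\perp$ and of $\textstyle\bigwedge^2\fk^\perp$ are at most $2n+1$.}
\end{equation}
We assume \eqref{eq:bound} until the end of Section \ref{sec:end}.

\section{Preparatory Results}\label{sec:prelim}

The first lemma is well known.

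\begin{lemma}\label{lem:sum}
Over $\fk$, every $M\in\At$ is a direct sum of modules $M_\fk(\mu+2)$ with $\mu\ge n$.
\end{lemma}

\begin{proof}
Each weight vector of $M$ generates a $\fk$-module with finite-dimensional weight spaces. So the Casimir element $\Omega=(h-1)^2+4ef$ acts locally finitely, and it suffices to treat one nonzero generalized eigenspace $N$ of $\Omega$. On a vector of weight $\nu$ killed by $f$, the element $\Omega$ acts by $(\nu-1)^2$, and this number determines $\nu\ge2$. Hence all nonzero subquotients of $N$ have the same lowest weight $\nu$. The natural map $M_\fk(\nu)\otimes N_\nu\to N$ is therefore surjective. It is injective because $M_\fk(\nu)$ is simple.
\end{proof}

The rest of the paper depends on the following lifting property.

\begin{lemma}\label{lem:lift}
Let $C$ be a direct sum of $\fk$-modules $M_\fk(-\mu)$ with integers $\mu\ge n$. Let $\pi:Y\to X$ be a surjection of $(\fk,\ft)$-modules such that the weights of $\ker\pi$ are integers $\ge n+2$.
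\begin{enumerate}[a)]
\item If $F$ is a finite-dimensional $\fk$-module with weights at most $2n+1$, then every $\fk$-homomorphism $F\otimes C\to X$ lifts uniquely to a $\fk$-homomorphism $F\otimes C\to Y$.
\item If the $\fk$-modules $C$, $X$, $Y$ are restrictions of $\g$-modules and $\pi$ is a $\g$-homomorphism, then every $\g$-homomorphism $C\to X$ lifts uniquely to a $\g$-homomorphism $C\to Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We may assume that $C=M_\fk(-\mu)$. Then
\[
\Hom_\fk(F\otimes C,Y)=\Hom_\fk(C,F^*\otimes Y)
=\ker\big(f:(F^*\otimes Y)_{-\mu}\to(F^*\otimes Y)_{-\mu-2}\big),
\]
and likewise for $X$. The weights of $F^*\otimes\ker\pi$ are at least
\[
(n+2)-(2n+1)=1-n>-\mu .
\]
So $F^*\otimes Y\to F^*\otimes X$ is bijective in the weights $-\mu$ and $-\mu-2$, and the claim follows.

b) By a) with $F=\CC$, a $\g$-homomorphism $C\to X$ has a unique $\fk$-linear lift $\psi:C\to Y$. The two $\fk$-homomorphisms $\fk^\perp\otimes C\to Y$ given by $y\otimes c\mapsto y\psi(c)$ and $y\otimes c\mapsto\psi(yc)$ have the same composition with $\pi$. By a) with $F=\fk^\perp$ they are equal. Thus $\psi$ is a $\g$-homomorphism.
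\end{proof}

\section{Lifting the Action of $\g$}\label{sec:lift}

By a \emph{Verma sequence} we mean an exact sequence of $\g$-modules
\[
0\to M\to C\to X\to0
\]
which, over $\fk$, is isomorphic to a direct sum of sequences \eqref{eq:bgg} with $\mu\ge n$. In such a sequence $M\in\At$ and $X\in\Ak$.

\begin{prop}\label{prop:cover}
Every $X\in\Ak$ is the last term of a Verma sequence.
\end{prop}

\begin{proof}
Decompose $X$ into $\fk$-types and take the corresponding direct sum of sequences \eqref{eq:bgg}. We obtain a surjection of $\fk$-modules $\pi:C\to X$ to which Lemma \ref{lem:lift}, a) applies, with $Y=C$. It suffices to extend the action of $\fk$ on $C$ to an action of $\g$ for which $\pi$ is a $\g$-homomorphism.

The $\fk$-homomorphism $\fk^\perp\otimes C\to X$, $y\otimes c\mapsto y\pi(c)$, lifts to a $\fk$-homomorphism $\fk^\perp\otimes C\to C$. Together with the action of $\fk$, this lift defines a linear map $\rho:\g\to\End_\CC C$ such that $\pi(\rho(y)c)=y\pi(c)$ for all $y\in\g$ and $c\in C$. Put
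\[
R(x,y)=[\rho(x),\rho(y)]-\rho([x,y]),\qquad x,y\in\g .
\]
The map $\rho$ is $\fk$-equivariant by construction, which says precisely that $R(x,y)=0$ for $x\in\fk$. Equivariance of $\rho$ also shows that $x\wedge y\otimes c\mapsto R(x,y)c$ is a $\fk$-homomorphism
\[
\textstyle\bigwedge^2\fk^\perp\otimes C\to C .
\]
Its composition with $\pi$ is zero because $X$ is a $\g$-module. By \eqref{eq:bound} and the uniqueness in Lemma \ref{lem:lift}, a), it vanishes. Hence $R=0$, and $\rho$ is the required action.
\end{proof}

\section{$\Gamma^1$ is an Equivalence}\label{sec:equiv}

Since $\operatorname{ad}e$ is locally nilpotent on $U(\g)$, the powers of $e$ form an Ore set; see \cite{De} or \cite[Section 4]{M}. Localization at this set is the exact functor
\[
N\mapsto N[e^{-1}]=\CC[e,e^{-1}]\otimes_{\CC[e]}N
\]
on $(\g,\ft)$-modules, and it commutes with restriction to $\fk$. For $M\in\At$, Lemma \ref{lem:sum} shows that $M\subset M[e^{-1}]$. Let $\widehat M$ be the set of vectors in $M[e^{-1}]$ killed by a power of $f$. It is a $\g$-submodule because $\operatorname{ad}f$ is nilpotent on $\g$, and it contains $M$.

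\begin{prop}\label{prop:loc}
\leavevmode
\begin{enumerate}[a)]
\item For $M\in\At$ there is a Verma sequence, functorial in $M$,
\begin{equation}\label{eq:seq}
0\to M\to\widehat M\to\Gamma^1M\to0 .
\end{equation}
\item In any Verma sequence $0\to M\to C\to X\to0$ we have $X\simeq\Gamma^1M$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Put $D=M[e^{-1}]$ and decompose $M$ as in Lemma \ref{lem:sum}. The localization of a summand $M_\fk(\mu+2)$ with generator $v$ has the basis $e^jv$, $j\in\ZZ$. The relation $[e,f]=h$ gives
\[
he^jv=(\mu+2+2j)\,e^jv,\qquad fe^jv=-j(\mu+1+j)\,e^{j-1}v .
\]
So the vectors with $j\ge-\mu-1$ span a copy of $M_\fk(-\mu)$, and $f$ is injective on the quotient by this span. Consequently $0\to M\to\widehat M\to\widehat M/M\to0$ is a Verma sequence, and $f$ is injective on $D/\widehat M$. In particular, $\widehat M/M=\Gamma(D/M)$.

It remains to show that $\Gamma D=\Gamma^1D=0$, for then the connecting map $\Gamma(D/M)\to\Gamma^1M$ is a natural isomorphism. As $e$ is bijective on $D$, we have $\Gamma D=0$. Embed $D$ in an injective $(\g,\ft)$-module $I$. By the snake lemma, the projection $I\to I/D$ identifies the kernels of $e^j$ on $I$ and on $I/D$ for every $j\ge1$. Hence it restricts to an isomorphism between the $\g$-submodules of vectors killed by a power of $e$. These submodules contain all $\fk$-finite vectors, so $\Gamma I\to\Gamma(I/D)$ is an isomorphism. Its cokernel is $\Gamma^1D$, which is therefore zero.

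b) Since $X[e^{-1}]=0$ and $e$ is injective on $C$, we have $C\subset C[e^{-1}]=M[e^{-1}]$. The computation in a), applied to each summand \eqref{eq:bgg}, shows that $C=\widehat M$. Thus $X\simeq\widehat M/M\simeq\Gamma^1M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
By Propositions \ref{prop:cover} and \ref{prop:loc}, the functor $\Gamma^1$ maps $\At$ to $\Ak$ and is essentially surjective.

Let $M,N\in\At$ and let $\varphi:\Gamma^1M\to\Gamma^1N$ be a homomorphism. By Lemma \ref{lem:lift}, b), there is a unique homomorphism $\psi:\widehat M\to\widehat N$ inducing $\varphi$ on the quotients in \eqref{eq:seq}. It restricts to a homomorphism $\alpha:M\to N$. Every vector of $\widehat M$ is sent into $M$ by a power of $e$, and $e$ is injective on $\widehat N$. So $\psi$ is the map $\widehat\alpha$ obtained by localizing $\alpha$, whence $\varphi=\Gamma^1\alpha$. If also $\varphi=\Gamma^1\beta$, then $\widehat\beta=\psi$ by uniqueness, and $\beta=\alpha$. Thus $\Gamma^1$ is fully faithful.
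\end{proof}

\begin{corollary}\label{cor:finite}
The functor $\Gamma^1$ restricts to an equivalence $\Cp\to\Ck$.
\end{corollary}

\begin{proof}
Let $M\in\At$. Both $\At$ and $\Ak$ are closed under submodules and quotients, so $M$ and $\Gamma^1M$ have isomorphic lattices of submodules. In particular, one has finite length if and only if the other does. By \eqref{eq:seq}, the multiplicity of $V_\fk(\mu)$ in $\Gamma^1M$ is the number of summands $M_\fk(\mu+2)$ in $M$. Hence $\Gamma^1M$ is admissible if and only if all $M_j$ are finite dimensional. For $M$ of finite length, this last condition is equivalent to $\fp$-local finiteness: one implication is (O1), and the other holds because $\fp$ preserves each subspace $\bigoplus_{j\le r}M_j$.
\end{proof}

\section{End of Proof of Theorem \ref{main}}\label{sec:end}

It remains to compute $\B_1$. We begin with the formal properties of $\B^\theta$. They are also noted in \cite{PSZ}; we give a proof that avoids injective cogenerators.

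\begin{lemma}\label{lem:B}
\leavevmode
\begin{enumerate}[a)]
\item $\B^{\theta,\ell}$ takes values in $\Cl$. Hence it is left adjoint to the inclusion of $\Cl$ into finitely generated $(\g,\ft)$-modules.
\item $\B^\theta$ is right exact, and $\B^\theta M\simeq M^\theta$ naturally in $M\in\Cp$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By (O1) and (O2), for each $j$ there is a finite set $\Sigma_j\subset\fh^*$ containing the $\fh$-weights of $N_j$ for all $N\in\Cl$. For $z\in\fh$, the operator $\prod_{\gamma\in\Sigma_j}(z-\gamma(z))^\ell$ kills every such $N_j$.

The module $Q=\B^{\theta,\ell}Y$ embeds in a product of objects of $\Cl$. So $Q\in\At$, and the same operators kill $Q_j$. Thus $\fh$ acts locally finitely on $Q$, with finitely many generalized weights on each $Q_j$. It follows that the root vectors in $\g_0$ act locally nilpotently. The other root vectors in $\fp$ do so as well, since they lower the weight. By the Poincar\'e--Birkhoff--Witt theorem $Q$ is $\fp$-locally finite, and by (O1) it has finite length. Therefore $Q$ already embeds in a finite direct sum of objects of $\Cl$, and so belongs to $\Cl$.

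b) Each $\B^{\theta,\ell}$ is right exact, being a left adjoint. Inverse limits are exact on sequences of modules of finite length, by the Mittag-Leffler condition. Hence $\B^\theta$ is right exact. Finally, $M\in\Cp$ is the direct sum of its generalized central eigenspaces, and (O2) gives $M^\theta\in\Cl$ once $\ell$ is at least the length of $M$. For such $\ell$ we have $\B^{\theta,\ell}M=M^\theta$.
\end{proof}

\begin{prop}\label{prop:B}
There is an isomorphism $\B_1\Gamma^1M\simeq M$, natural in $M\in\Cp$.
\end{prop}

\begin{proof}
The outer terms of \eqref{eq:seq} have finite length, so $\widehat M$ is finitely generated. Choose an exact sequence
\[
0\to K\to P\to\widehat M\to0
\]
with $P$ a finitely generated projective $(\g,\ft)$-module.

Let $N\in\At$. Lemma \ref{lem:lift}, b), applied to the surjection $N\to0$, gives $\Hom_\g(\widehat M,N)=0$. Applied to the identity map of $\widehat M$, it shows that every exact sequence of $(\g,\ft)$-modules $0\to N\to Y\to\widehat M\to0$ splits. Therefore the restriction map
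\[
\Hom_\g(P,N)\to\Hom_\g(K,N)
\]
is bijective. By Lemma \ref{lem:B}, a), the map $\B^{\theta,\ell}K\to\B^{\theta,\ell}P$ is an isomorphism for every $\ell$. Hence so is $\B^\theta K\to\B^\theta P$. Its kernel is $\B_1^\theta\widehat M$ and its cokernel is $\B^\theta\widehat M$, so both of these vanish.

The long exact sequence of \eqref{eq:seq} now reads
\[
0=\B_1^\theta\widehat M\to\B_1^\theta\Gamma^1M\to\B^\theta M\to\B^\theta\widehat M=0 .
\]
Thus $\B_1^\theta\Gamma^1M\simeq M^\theta$, naturally in $M$. Summing over $\theta$ gives the claim.
\end{proof}

By Corollary \ref{cor:finite}, the functor $\Gamma^1:\Cp\to\Ck$ has a quasi-inverse $G$. Proposition \ref{prop:B} yields isomorphisms of functors $\B_1\simeq\B_1\Gamma^1G\simeq G$ on $\Ck$. So $\B_1$ takes values in $\Cp$ and is inverse to $\Gamma^1$. This proves Theorem \ref{main}. \qed

\begin{remark}
The proof gives a description of $\B_1X$ which involves no resolutions, limits or central characters: it is the kernel of the map $\pi:C\to X$ constructed in Proposition \ref{prop:cover}.
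\end{remark}

\section{Discussion and examples}\label{sec:ex}

The condition $n\ge\Lambda-\frac12$ admits one more value of $n$ than $n\ge\Lambda$ exactly when $\lambda_1+\lambda_2$ is odd. For example, let $\g=\mathrm{sl}(5)$ and let $\fk$ act on $\CC^5$ as $V_\fk(2)\oplus V_\fk(1)$. Then $\lambda_1=4$ and $\lambda_2=3$, so Theorem \ref{main} applies for $n\ge3$, while $n\ge\Lambda$ means $n\ge4$.

In general the bound cannot be lowered further. Let $\fk$ be the diagonal in $\g=\mathrm{sl}(2)^{\oplus3}$. Here $\lambda_1=\lambda_2=2$, and Theorem \ref{main} applies for $n\ge2$. The simple $\g$-module $X=\CC^2\boxtimes\CC^2\boxtimes\CC^2$ restricts to $V_\fk(3)\oplus V_\fk(1)^{\oplus2}$, so it lies in $\mathcal C_{\fk,1}$. If $\Gamma^1$ were an equivalence for $n=1$, we would have $X\simeq\Gamma^1M$ for a simple $M\in\mathcal C_{\fp,\ft,3}$. Proposition \ref{prop:loc}, whose proof does not use \eqref{eq:bound}, would then give
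\[
M\simeq M_\fk(5)\oplus M_\fk(3)^{\oplus2}
\]
over $\fk$. This is impossible: $h$ is regular in $\g$, so the lowest weight space of $M$ is one dimensional. The example also shows that multiplicities must be counted in the definition of $\lambda_2$, since ignoring them would give $\Lambda=1$.

\end{document}
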